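\documentclass{article}
\usepackage{amsmath,amssymb}

\def\Pf{\noindent{\bf Proof.\ }}
\def\eop{\hfill$\square$\par\medskip}
\def\g{{\bf g}}
\def\n{{\bf n}}
\def\kk{{\bf k}}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\HH{{\cal H}}
\def\II{I\!I_{1,1}}
\def\SL{{\rm SL}_2({\bf Z})}
\def\ch{\mathop{\rm ch}\nolimits}
\def\al{\alpha}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}

\title{The simple roots of a generalized\\ Kac-Moody algebra of rank~$14$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
H\"ohn and Scheithauer obtained a generalized Kac-Moody algebra of rank~$14$
from a vertex algebra of central charge~$26$ and found its simple roots with the
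singular theta correspondence. We prove their theorem without automorphic forms
on orthogonal groups. A simple root outside their list would produce a nonzero
cusp form of weight $2$ or $4$ for $\SL$.
\end{abstract}


\section{Introduction}

The bosonic string attaches a Lie algebra to a vertex operator algebra (VOA) of
central charge~$24$. In good cases this is a generalized Kac-Moody algebra, and
the no-ghost theorem supplies its root multiplicities. The hard part is to find
the simple roots. Borcherds did this for the fake monster Lie algebra~\cite{B90}
and for the monster Lie algebra~\cite{B92}.

H\"ohn and Scheithauer settled two further cases, of rank~$18$ in~\cite{HS03} and
of rank~$14$ in~\cite{HS14}. In the second case the VOA $V$ is glued from
$V_N$ and $V_K^+$, where $N=\sqrt2D_{12}$ and $K=\sqrt2D_{12}^+$. They computed the
root multiplicities of $\g=H^1_{\rm BRST}(V\otimes V_{\II})$ and described the
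simple roots by a vector $\rho$ of norm~$0$. A real root $\al$ is simple exactly
when $(\rho,\al)=-\al^2/2$, and the imaginary simple roots are
$2\rho,4\rho,6\rho,\ldots$, each taken $12$ times.

Their proof applies the singular theta correspondence~\cite{B98} twice. A lift in
signature $(13,1)$ provides $\rho$. A lift in signature $(14,2)$ shows that the
denominator function is an automorphic product of singular weight, which forces
its Fourier expansion. Later work on such Lie algebras also rests on automorphic
products~\cite{M,DSW,SWW23}. In particular, Sun, Wang and Williams associate a Lie
superalgebra with simple roots of the above shape to every holomorphic product of
singular weight on a lattice splitting two unimodular hyperbolic planes
(\cite{SWW26}, Th.~1.4).

\medskip

In this note we prove the theorem of~\cite{HS14} with no theta lift. We write
down $\rho$ explicitly and measure the failure of a simple root $\al$ by
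$d=\al^2+2(\rho,\al)$. We expand the denominator function as a formal power
series in one variable, whose convergence is never needed. Take the first
coefficient to which a simple root with $d\ne0$ contributes, apply the heat
operator once or twice, divide by the leading coefficient and set the elliptic
variable to zero. The results are cusp forms of weights $2$ and $4$ for $\SL$, so
they vanish. But the second one begins, up to sign, with a positive combination
of the numbers~$d^2$. This one contradiction handles real and imaginary simple
roots together.

The preparations become shorter as well. We need neither tensor categories nor
the Weil representation nor the automorphism group of $V_K^+$. What we quote is
the module theory of $V_K^+$, the $\Z_2$-orbifold of a Niemeier lattice, the
no-ghost theorem, the general theory of generalized Kac-Moody algebras, and
classical facts on lattices, theta functions and Hecke operators.

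\smallskip

Several ingredients have a history. The closest model is~\cite{B90}, where the
denominator function is specialized to modular forms in one variable and
unwanted imaginary simple roots are excluded by positivity. There the Weyl vector
and the real simple roots are known in advance from Conway's theorem~\cite{C}.
The expansion of a product by Hecke operators and the formula for $\rho$ come
from~\cite{B95b} and~\cite{GN}. Identity~(\ref{moment}) is of a kind due to Venkov
(\cite{CS}, Ch.~18) and Schellekens~\cite{S}. The behaviour of the heat operator is
classical (\cite{EZ}, \S3), and the Laplace operator has been applied to products
of singular weight in~\cite{WW}. That $V$ can be taken to be an orbifold as
in~\cite{DGM} is indicated in~\cite{HS14}. The step which we believe to be new is
the proof of Proposition~\ref{weyl}.

\medskip

Section~\ref{voa} introduces $V$ and studies its character. Section~\ref{gkm}
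derives the root multiplicities of $\g$ (Theorem~\ref{mult}) and then its simple
roots (Theorem~\ref{main}). The theta lifts are replaced by Lemmas~\ref{fj}
and~\ref{heat} and Proposition~\ref{weyl}.


\section{The vertex operator algebra $V$}\label{voa}

Here we describe the VOAs to which the theorem applies and establish two facts
about their characters: the leading terms and the modular invariance. We work
over $\C$. Passing to a real form, as is done in~\cite{HS14}, changes neither the
multiplicities nor the simple roots.

\subsection{The modules of $V_N$ and $V_K^+$}

We write $x^2=(x,x)$ and denote dual lattices by a prime. Let
$\eps_1,\ldots,\eps_{12}$ be the standard basis of $\R^{12}$ divided by $\sqrt2$, so
that $\eps_j^2=1/2$. The lattices $N=\sqrt2D_{12}$ and $K=\sqrt2D_{12}^+$ have minimal
norm $4$ and determinants $2^{14}$ and $2^{12}$. The lattice $N'$ consists of the
vectors $\sum x_j\eps_j$ with all $x_j\in\Z$ or all $x_j\in\Z+\frac12$, and $K'=K/2$ is
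the sublattice on which $\sum x_j$ is even. The vectors of integral norm in $N'$
form the lattice $N/2\subset K'$, whose dual is $2N'=K\cup(2\eps_1+K)$.

The irreducible $V_N$-modules are the $2^{14}$ modules $V_{\gamma+N}$ with
$\gamma\in N'/N$. Let $V_K^+$ be the subalgebra of $V_K$ fixed by a lift of $-1$. It
also has $2^{14}$ irreducible modules~\cite{AD}. Half of them are the untwisted
modules $V_{\lambda+K}^\pm$ with $\lambda\in K'/K$. The others are the twisted modules
$V_K^{\kappa,\pm}$. Here $\kappa$ is one of the $2^{12}$ characters with
$\kappa(-1)=-1$ of the usual extension of $K/2K$ by $\{\pm1\}$, which is abelian
because all inner products in $K$ are even. By construction~\cite{FLM},
\begin{equation}\label{chars}
\begin{aligned}
\ch V_K^\pm&=\frac{\theta_K(\tau)}{2\eta(\tau)^{12}}
   \pm\frac{\eta(\tau)^{12}}{2\eta(2\tau)^{12}},\\
\ch V_{\lambda+K}^\pm&=\frac{\theta_{\lambda+K}(\tau)}{2\eta(\tau)^{12}}
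   \qquad(\lambda\notin K),\\
\ch V_K^{\kappa,+}+\ch V_K^{\kappa,-}&=\frac{\eta(\tau)^{12}}{\eta(\tau/2)^{12}},
\end{aligned}
\end{equation}
and $V_K^{\kappa,+}$, $V_K^{\kappa,-}$ have lowest weights $3/4$, $5/4$.

Only two of the fusion rules (\cite{ADL}, Th.~5.1) are needed. The product of
untwisted modules belonging to $\lambda$ and $\mu$ is an untwisted module belonging
to $\lambda+\mu$. The product with $V_K^-$ reverses the sign of any irreducible
module.

\subsection{The gluing}

\begin{de}\rm
A {\em gluing\/} is a simple VOA
$$V=\bigoplus_{\gamma\in N'/N}V_{\gamma+N}\otimes M_\gamma$$
extending $V_N\otimes V_K^+$, in which $M_\gamma$ runs once through the irreducible
$V_K^+$-modules.
\end{de}

The VOAs of~\cite{HS14} have this form by definition, and our results hold for
every gluing. The next proposition serves only to exhibit one directly.

\begin{prop}
Let $\Lambda$ be the Niemeier lattice with root lattice $A_{24}$. The
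$\Z_2$-orbifold of $V_\Lambda$ is a gluing.
\end{prop}

\Pf
By~\cite{DGM} the orbifold is a simple VOA. It is the sum of $V_\Lambda^+$ and the
part of integral weight of the twisted module. The twisted module is a Fock space
tensored with the irreducible representation $X$ of dimension $2^{12}$ of the
extraspecial extension of $\Lambda/2\Lambda$.

Let $P\cong A_1^{12}$ be spanned by the first, third, \ldots, $23$rd simple root
of $A_{24}$. It is primitive in $\Lambda$, since $[\Lambda:A_{24}]=5$ is odd. So
$P^\perp$ has rank $12$ and discriminant group $\Z_2^{12}$, which means that
$P^\perp/\sqrt2$ is unimodular. No root of $A_{24}$ is orthogonal to $P$. The only
unimodular lattice of rank $12$ without vectors of norm~$1$ is $D_{12}^+$
(\cite{CS}, Ch.~16). Hence we may identify $P^\perp$ with $K$.

The irreducible $V_P^+$-modules are listed in the same way as those of $V_K^+$.
Now $V_\Lambda$ is a sum of modules $V_{\mu+P}\otimes V_{\lambda+K}$ in which each class
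$\mu$ and each class $\lambda$ occurs once. Each summand contributes
$$V_{\mu+P}^+\otimes V_{\lambda+K}^\pm\ \oplus\ V_{\mu+P}^-\otimes V_{\lambda+K}^\mp$$
to $V_\Lambda^+$, for one choice of sign. The extensions of $P/2P$ and $K/2K$ are
commuting abelian subgroups of order $2^{13}$ of the extraspecial group. The
character of $X$ vanishes off the centre. So $X$ is a sum of characters
$\kappa'\otimes\kappa$ in which each $\kappa'$ and each $\kappa$ occurs once. Each
summand contributes
$$V_P^{\kappa',+}\otimes V_K^{\kappa,-}\ \oplus\ V_P^{\kappa',-}\otimes V_K^{\kappa,+}.$$
Thus every irreducible module of $V_P^+$, and of $V_K^+$, occurs exactly once.

Finally, all involutions in ${\rm Aut}(V_{A_1})={\rm PSL}_2(\C)$ are conjugate
(this underlies the triality of~\cite{FLM}). So the lift of $-1$ to $V_P$ is
conjugate to the involution acting as $(-1)^{x_1+\cdots+x_{12}}$ in degree
$\sqrt2x\in\sqrt2\Z^{12}=P$. Therefore $V_P^+\cong V_N$.
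\eop

From now on $V$ is any gluing, and we write $M_s=M_{s+N}$ for $s\in N'$. Since the
weights of $V$ are integers, those of $M_s$ lie in $-s^2/2+\Z$. Since $V$ is
simple, $Y(a,x)b\neq0$ for nonzero $a,b\in V$ (\cite{DL}, Prop.~11.9), so
$M_{s+s'}$ occurs in the fusion product of $M_s$ and $M_{s'}$. Consequently
$$\Gamma=\{\,s\oplus\lambda\in N'\oplus K'\mid
   M_s\cong V_{\lambda+K}^+\hbox{ or }M_s\cong V_{\lambda+K}^-\,\}$$
is an even lattice. It contains $N\oplus K$ with index $2^{13}$ and is therefore
unimodular.

\subsection{The character of $V$}

Let $\HH$ be the upper half plane. For $(\tau,z)\in\HH\times\C^{12}$ put
$q=e^{2\pi i\tau}$ and $\zeta^s=e^{2\pi i(s,z)}$. Define
$\theta_\gamma=\sum_{s\in\gamma+N}q^{s^2/2}\zeta^s$ and
$f_\gamma=\ch M_\gamma/\eta^{12}$, and let $[f](k)$ be the coefficient of $q^k$ in
$f$. Write $V_n(s)$ for the subspace of $V$ of weight $n$ and degree $s\in N'$. The
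character of $V$ is
$$\chi=\sum_{\gamma\in N'/N}f_\gamma\theta_\gamma=\sum_{n,s}c(n,s)\,q^n\zeta^s,
\qquad c(n,s)=\dim V_{n+1}(s)=[f_s](n-s^2/2).$$

\begin{lem}\label{leading}
{\rm(i)} The part of $f_s$ with negative exponents is
$$\begin{array}{ll}
q^{-1}&\hbox{if }s\in N,\\
q^{-1/2}&\hbox{if }M_s\cong V_{\lambda+K}^\pm\hbox{ with }\lambda^2=1,\\
q^{-1/4}&\hbox{if }s^2\equiv1/2\pmod 2,
\end{array}$$
and is zero otherwise.

{\rm(ii)} For $s\in2N'$ the constant term of $f_s$ is $12$.
\end{lem}

\Pf
If the lowest weight space of $M_s$ has weight $h$ and dimension $a$, then $f_s$
begins with $aq^{h-1}$. Moreover $f_0=q^{-1}+12+\cdots$, because $(V_K^+)_1=0$.

(i) The nonzero vectors of norm less than $2$ in $K'$ have norm $1$ or $3/2$. If
two of them are congruent modulo $K$, their sum or their difference is a vector
of $K$ of norm less than $4$, so they agree up to sign. By~(\ref{chars}) the
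modules with $0<h<1$ are the $V_{\lambda+K}^\pm$ for these vectors $\lambda$ and the
$V_K^{\kappa,+}$, and all have $a=1$.

It remains to see that every class of norm $3/2\bmod 2$ in $K'/K$ contains a
vector of norm $3/2$. There are $2^{11}$ classes of non-integral norm, and adding
$2\eps_1$ changes their norms by $1\bmod 2$. So $2^{10}$ classes have norm
$3/2\bmod2$, and the $2^{11}$ vectors of norm $3/2$ fill them all.

(ii) Let $s\in2N'\setminus N$. Then $s^2$ is even, so $M_s$ is untwisted, say
$s\oplus\lambda\in\Gamma$. Given $\mu\in N/2$, choose $s'$ with $s'\oplus\mu\in\Gamma$.
Then $s'$ has integral norm, so $s'\in N/2$ and
$(\lambda,\mu)\equiv-(s,s')\equiv0\pmod 1$. Hence $\lambda\in2N'$, and $M_s$ is $V_K^-$
or $V_{2\eps_1+K}^\pm$. The shortest vectors of $2\eps_1+K$ are the $24$ vectors
$\pm2\eps_j$. In all three cases $h=1$ and $a=12$.
\eop

For $k\in\Z$ and $t\in\R$ the group $\SL$ acts on functions on $\HH\times\C^{12}$ by
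$$\Bigl(f\big|_{k,t}\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\Bigr)(\tau,z)
=(c\tau+d)^{-k}e^{-\pi itcz^2/(c\tau+d)}
f\Bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Bigr).$$
Let $S=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$ and
$T=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$.

\begin{prop}\label{modular}
The character $\chi$ is invariant under the action $|_{0,1}$ of $\SL$.
\end{prop}

\Pf
Define $\delta\in N'/N$ by $M_\delta=V_K^-$. Then $M_{\gamma+\delta}$ is $M_\gamma$ with
its sign reversed, and in particular $2\delta=0$. Comparing weights shows that
$(\gamma,\delta)\equiv1/2$ or $0\pmod 1$ according as $M_\gamma$ is twisted or not. Put
$$\phi=\frac{\theta_0-\theta_\delta}{\eta(2\tau)^{12}},\qquad
\psi=\frac1{\eta(\tau/2)^{12}}\sum_{M_\gamma\ {\rm twisted}}\theta_\gamma .$$
Poisson summation and $\eta(-2/\tau)^{12}=(\tau/2i)^6\eta(\tau/2)^{12}$ give
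$$\phi|S=\frac{2^6\cdot2^{-7}}{\eta(\tau/2)^{12}}
\sum_\gamma\bigl(1-e^{-2\pi i(\gamma,\delta)}\bigr)\theta_\gamma=\psi .$$
The exponents of $q$ in $\psi$ lie in $\frac12\Z$. By~(\ref{chars}) the terms with
integral exponent are the contribution of the twisted modules to $\chi$. Hence
$$2\chi=\theta_\Gamma(\tau,z\oplus0)/\eta^{24}+\phi+\phi|S+\phi|ST .$$
The first term is invariant because $\Gamma$ is even and unimodular. The function
$\phi$ is fixed by $-1$, $T$ and $ST^2S^{-1}$, which generate $\Gamma_0(2)$. As $1$,
$S$, $ST$ represent the cosets of this group, the sum of the other three terms is
invariant too.
\eop


\section{The generalized Kac-Moody algebra $\g$}\label{gkm}

We now pass from $V$ to its Lie algebra. After reading off the roots we define
$\rho$ and show that it is a Weyl vector. The list of simple roots follows at once.

\medskip

Let $\II$ be the even unimodular lattice of signature $(1,1)$ and $L=N\oplus\II$. We
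write vectors of $L\otimes\R$ as $\al=(s,m,n)$, with $\al^2=s^2-2mn$, and call $(m,n)$
the {\em bidegree\/} of $\al$. For $\al\in L'$ we put $M_\al=M_s$ and $f_\al=f_s$.

Let $\g=H^1_{\rm BRST}(V\otimes V_{\II})$. The Virasoro module $V$ is unitary, since
its summands lie in Fock spaces. As $V$ is simple and $L_1V_1=0$, it has a
nondegenerate invariant symmetric bilinear form~\cite{L}. In this situation the
no-ghost theorem (\cite{FGZ}; \cite{B92}, Th.~5.1; see also \cite{M}, Sect.~4) says
the following. The Lie algebra $\g$ is the space of primary vectors of weight $1$
in $V\otimes V_{\II}$ modulo the radical of the bilinear form, with bracket
$[x,y]=x_0y$. It is graded by $L'$, the subalgebra $\g(0)=L\otimes\C$ acts on
$\g(\al)$ through $\al$, and
\begin{equation}\label{noghost}
\g(\al)\cong V_{1+mn}(s)\qquad\hbox{for }\al=(s,m,n)\ne0 .
\end{equation}
A root is called real if its norm is positive, and imaginary otherwise.

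Let $R$ be the finite set of $s\neq0$ with $c(0,s)\ne0$. Fix $v\in\R^{12}$ of length
less than $1/2$ and orthogonal to no element of $R$, and let
$R^+=\{s\in R\mid(s,v)>0\}$. We call a root {\em positive\/} if its bidegree is
lexicographically greater than $(0,0)$, or if it is $(s,0,0)$ with $s\in R^+$.

\begin{thm}\label{mult}
With these positive roots, $\g$ is a generalized Kac-Moody algebra with Cartan
subalgebra $\g(0)$ of dimension $14$. For $0\ne\al\in L'$,
$$\dim\g(\al)=[f_\al](-\al^2/2).$$
The real roots have multiplicity $1$. They are the vectors
$$\begin{array}{l}
\al\in L\hbox{ with }\al^2=2,\\
\al\in L'\hbox{ with }\al^2=1\hbox{ and }M_\al\cong V_{\lambda+K}^\pm
  \hbox{ for some $\lambda$ of norm }1,\\
\al\in L'\hbox{ with }\al^2=1/2.
\end{array}$$
\end{thm}

The modules in the second line form orbit no.~4 of~\cite{HS14}, Table~3.

\medskip

\Pf
The multiplicities and the real roots are given by~(\ref{noghost}) and
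Lemma~\ref{leading}\,(i). For the first assertion we use Borcherds' criterion
(\cite{B95a}, Th.~1; for Carnahan's complex version see \cite{M}, Prop.~2.1). It
applies to a Lie algebra with a nondegenerate invariant symmetric form and a
self-centralizing diagonalizable subalgebra, whose roots have finite multiplicity
and norms bounded above and lie in a real form on which the bilinear form is real.
All this holds for $\g$. Two further conditions are required.

(a) {\em The positive roots are those on which some real linear form $\deg$ is
positive, no root has degree $0$, and only finitely many roots have $|\deg|$ below
any given bound.} Take $\deg(s,m,n)=(s,v)+2m+n$. The only roots with $mn<0$ are
$\pm(0,1,-1)$, of degree $\pm1$. A root with $m,n\ge0$ and $m+n>0$ satisfies
$s^2\le2+2mn\le2(m+n)^2$, so its degree is at least $(m+n)/4$. This gives~(a).

(b) {\em Two imaginary roots of the same sign have inner product at most $0$, and
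if it is $0$ their root spaces commute.} The positive imaginary roots lie in the
cone
$${\cal C}=\{(s,m,n)\mid m,n\ge0,\ s^2\le2mn\}.$$
Two nonzero vectors of ${\cal C}$ have negative inner product unless they are
proportional and of norm $0$. So let $\beta\in L'$ be nonzero of norm $0$. Then
$2\beta\in L$, because $\beta^2$ is an integer. We must show that the alternating form
$([x,y],w)$ vanishes on $\g(a\beta)\times\g(b\beta)\times\g(c\beta)$ for nonzero
integers with $a+b+c=0$. One of these is even, so we may assume $a\beta\in L$.

Since $(V_K^+)_1=0$, we have $x=h(-1)e^{a\beta}$ with $(h,\beta)=0$. If $b\beta\in L$
then $y$ has the same shape, and otherwise $y\in e^{b\beta}\otimes(M_{b\beta})_1$. The
formula for lattice vertex operators gives $x_0y=a\,\beta(-1)e^{a\beta}h(1)y$. In the
second case this is $0$. In the first it is a multiple of $L_{-1}e^{(a+b)\beta}$,
which lies in the radical.
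\eop

We recall the general facts to be used (\cite{B88}; \cite{K}, \S11.13; \cite{J}). The
sum $\n$ of the positive root spaces is generated by root vectors $e_j$, $j\in I$,
whose roots $\al_j$ are the simple roots, listed with multiplicity. For $j\ne j'$ we
have $(\al_j,\al_{j'})\le0$, and $[e_j,e_{j'}]=0$ in case of equality. The Weyl group
$W$, generated by the reflections in the real roots, preserves multiplicities. The
real roots are the $W$-conjugates of the real simple roots.

Counting how often each $e_j$ occurs in a commutator defines a grading
$\n=\bigoplus\n_\kk$ by multi-indices $\kk=(k_j)$. With independent variables $x_j$,
write
\begin{equation}\label{product}
\prod_\kk(1-x^\kk)^{\dim\n_\kk}=\sum_\kk a_\kk x^\kk .
\end{equation}
Regard the $\al_j$ for a moment as linearly independent, put $x_j=e^{\al_j}$, and
adjoin a formal vector $\tilde\rho$ with $(\tilde\rho,\al_j)=-\al_j^2/2$. The
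denominator identity says that~(\ref{product}) equals
\begin{equation}\label{denominator}
e^{-\tilde\rho}\sum_{w\in W}\det(w)\sum_F(-1)^{|F|}e^{w(\tilde\rho+\al_F)},
\qquad\al_F=\sum_{j\in F}\al_j,
\end{equation}
where $F$ runs over the finite subsets of $I$ indexing pairwise orthogonal
imaginary simple roots. Each $w(\tilde\rho+\al_F)$ has the same norm as
$\tilde\rho$. Hence
\begin{equation}\label{casimir}
a_\kk\ne0\quad\Longrightarrow\quad\Bigl(\sum k_j\al_j\Bigr)^2=\sum k_j\al_j^2 .
\end{equation}
This holds in every generalized Kac-Moody algebra. Our task is to realize
$\tilde\rho$ inside $L\otimes\R$. The candidate comes from $R$.

\begin{lem}\label{rho}
The set $R$ is a root system of type $B_l^{12/l}$ for a divisor $l$ of $12$, where
$B_1=A_1$. Put
$$\rho_0=-\frac12\sum_{s\in R^+}s,\qquad
\rho=\bigl(\rho_0,\ l-\tfrac12,\ l+\tfrac12\bigr).$$
Then $\rho_0\in N'$, $\rho^2=0$, and $2\rho$ is a primitive vector of $L'$.
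\end{lem}

\Pf
By Lemma~\ref{leading} we have $\chi=q^{-1}+12+\sum_{s\in R}\zeta^s+O(q)$. The
Eisenstein series $E_2=1-24q-\cdots$ satisfies
$E_2(-1/\tau)=\tau^2E_2(\tau)+6\tau/(\pi i)$. By Proposition~\ref{modular} the
function $\exp(\pi^2E_2z^2/6)\chi$ is therefore invariant under $|_{0,0}$. Its Taylor
term of degree $2$ in $z$ is a modular form of weight $2$ with at most a pole at
the cusp. The constant term of such a form vanishes by the residue theorem. This
reads
\begin{equation}\label{moment}
12\sum_{s\in R}(s,z)^2=(|R|-12)\,z^2 .
\end{equation}

By Theorem~\ref{mult} the set $R$ contains all $\pm\eps_j$, and its other elements
have the form $\pm\eps_j\pm\eps_k$. It is stable under its own reflections, so it is
an orthogonal sum of root systems of type $B$. If $\eps_j$ lies in a component
$B_l$, then~(\ref{moment}) with $z=\eps_j$ gives $12(l-\frac12)=(|R|-12)/2$, that is,
$|R|=24l$. So all components have the same rank.

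On each component the coordinates of $\rho_0$ with respect to the $\eps_j$ are
$\frac12,\frac32,\ldots,l-\frac12$, up to signs and order. Hence $\rho_0\in N'$ and
$\rho_0^2=2l^2-\frac12$, which gives $\rho^2=0$. Finally $2l-1$ and $2l+1$ are coprime.
\eop

Write $e^{(s,m,n)}=\zeta^sp^mq^n$ with a formal variable $p$, and expand
$$\Phi=e^\rho\prod_{\al>0}(1-e^\al)^{\dim\g(\al)}
=\sum_{m\ge0}\Phi_m(\tau,z)\,p^{\,m+l-1/2}.$$
With $D(z)=\prod_{s\in R^+}(\zeta^{-s/2}-\zeta^{s/2})$, the roots with $m=0$ give
\begin{equation}\label{phi0}
\Phi_0=q^{\,l+1/2}D(z)\prod_{n>0}\Bigl((1-q^n)^{12}\prod_{s\in R}(1-q^n\zeta^s)\Bigr).
\end{equation}

\begin{lem}\label{fj}
Each $\Phi_m$ is holomorphic on $\HH\times\C^{12}$, changes sign under the reflections
in $R$, and satisfies $\Phi_m|_{6,t}S=-\Phi_m$ for $t=m+l-\frac12$.
\end{lem}

\Pf
For $w\in\C$ and $y=e^{2\pi iw}$ let
$$\xi(\tau,w)=q^{1/12}(y^{-1/2}-y^{1/2})\prod_{n>0}(1-q^ny)(1-q^ny^{-1}).$$
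Up to a constant this is Jacobi's odd theta function divided by $\eta$, so
$\xi(-1/\tau,w/\tau)=-ie^{\pi iw^2/\tau}\xi(\tau,w)$. Since $|R^+|=12l$, we have
$\Phi_0=\eta^{12}\prod_{s\in R^+}\xi(\tau,(s,z))$. By~(\ref{moment}),
$\sum_{s\in R^+}(s,z)^2=(l-\frac12)z^2$. This proves the lemma for $m=0$.

Taking logarithms shows that the product over the roots with $m>0$ is
$\exp(-\sum_{m>0}\chi_mp^m)$, where
$$\chi_m=\sum_{ad=m}\frac1a\sum_{n,s}c(dn,s)\,q^{an}\zeta^{as}
=\frac1m\sum_{ad=m}\ \sum_{b\bmod d}\chi\Bigl(\frac{a\tau+b}d,az\Bigr).$$
This is the usual Hecke transform of $\chi$, a sum over the $\SL$-classes of
integral matrices of determinant $m$. So it is invariant under $|_{0,m}$
(\cite{EZ}, \S4). It is also invariant under the reflections in $R$, because
$c(n,s)=\dim\g(s,1,n)$. Now $\Phi_m$ is $\Phi_0$ times a finite linear combination
of products $\chi_{m_1}\cdots\chi_{m_r}$ with $m_1+\cdots+m_r=m$.
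\eop

Let $z_1,\ldots,z_{12}$ be orthonormal coordinates. The heat operator of index $t$,
$$H=-\frac1{4\pi^2}\sum_{j=1}^{12}\frac{\partial^2}{\partial z_j^2}
   -\frac t{\pi i}\frac\partial{\partial\tau},$$
multiplies $\zeta^sq^n$ by $s^2-2tn$, the norm of $(s,t,n)$.

\begin{lem}\label{heat}
For holomorphic $f$ on $\HH\times\C^{12}$,
$$(Hf)|_{k+2,t}S=\Bigl(H-\frac{t(k-6)}{\pi i\tau}\Bigr)(f|_{k,t}S).$$
\end{lem}

\Pf
Put $f^*(\tau,z)=f(-1/\tau,z/\tau)$ and
$H'=H-\frac t{\pi i\tau}\sum z_j\,\partial/\partial z_j$. The chain rule gives
$(Hf)^*=\tau^2H'f^*$. For $A=\tau^ke^{\pi itz^2/\tau}$ and any $g$, the product rule
gives $H'(Ag)=A\cdot\bigl(H-\frac{t(k-6)}{\pi i\tau}\bigr)g$. Take
$g=f|_{k,t}S=f^*/A$.
\eop

We come to the central step.

\begin{prop}\label{weyl}
Every simple root $\al$ of $\g$ satisfies $(\rho,\al)=-\al^2/2$.
\end{prop}

\Pf
Put $d_j=\al_j^2+2(\rho,\al_j)$ and call $j$ {\em bad\/} if $d_j\ne0$.

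Let $I_0$ index the simple roots of bidegree $(0,0)$. These form the base of
$R^+$, so they are not bad. The root $(0,1,-1)$ is not a sum of two or more
positive roots, so it is simple. It has norm $2$ and inner product $-1$ with $\rho$,
so it is not bad either. Its inner product with any other simple root $(s,m,n)$ is
$m-n\le0$. Hence a bad index has a bidegree with $m\ge0$ and $n\ge1$.

Suppose that there are bad indices. Let $(m,n)$ be the lexicographically least of
their bidegrees, and let $J$ be the set of bad indices of this bidegree. For
$j\in J$ let $U_j$ be the sum of those $\n_\kk$ for which $x^\kk$ is $x_j$ times a
monomial in the variables indexed by $I_0$. It contains $e_j$, so $U_j\ne0$.
By~(\ref{noghost}) the direct sum of the $U_j$ has finite dimension. Let
$\ch U_j=\sum_s\dim\bigl(U_j\cap\g(s,m,n)\bigr)\zeta^s$.

Let $H$ be the heat operator of index $t=m+l-\frac12$. The series $\Phi$ is the sum
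of the terms $a_\kk e^{\rho+\sum k_j\al_j}$. By~(\ref{casimir}) and $\rho^2=0$, the
exponent of a nonzero term has norm $\sum k_jd_j$. So $H$ multiplies each term of
$\Phi_m$ by $\sum k_jd_j$, and only terms involving a bad index survive. All simple
roots have bidegree at least $(0,0)$ in the lexicographic order. Hence, for a
surviving term, $\sum k_j\al_j$ has bidegree at least $(m,n)$. Equality requires
$x^\kk$ to be $x_j$, for some $j\in J$, times a monomial in the variables indexed
by $I_0$. For fixed $j$ the product in~(\ref{product}) shows that the terms of
$\Phi_m$ of this shape add up to $-q^{\,l+1/2+n}D\ch U_j$. Therefore, for $r=1,2$,
\begin{equation}\label{first}
H^r\Phi_m=q^{\,l+1/2+n}\Bigl(-D\sum_{j\in J}d_j^{\,r}\ch U_j+O(q)\Bigr).
\end{equation}

The bracket in~(\ref{first}) is holomorphic in $(q,z)$ for $|q|<1$. It changes
sign under the reflections in $R$, since these commute with $H$. So it vanishes on
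the hyperplanes $(s,z)=0$, $s\in R^+$. Near $z=0$ the function $D$ is
$\prod_{s\in R^+}(s,z)$ times a unit, so the bracket is divisible by $D$ there.
Comparing with~(\ref{phi0}) we see that
$$u_r(\tau)=\frac{H^r\Phi_m}{\Phi_0}\Big|_{z=0}
=-\Bigl(\sum_{j\in J}d_j^{\,r}\dim U_j\Bigr)q^n+O(q^{n+1})$$
is a holomorphic function of $q$ in the unit disc. It vanishes at $q=0$, because
$n\ge1$.

Now apply Lemma~\ref{heat} to $\Phi_m$ with $k=6$, and then to $H\Phi_m$ with $k=8$.
Together with Lemma~\ref{fj} this gives
$$u_1(-1/\tau)=\tau^2u_1(\tau),\qquad
u_2(-1/\tau)=\tau^4\Bigl(u_2(\tau)-\frac{2t}{\pi i\tau}\,u_1(\tau)\Bigr).$$
Thus $u_1$ is a cusp form of weight $2$ for $\SL$, and so $u_1=0$. Then $u_2$ is a
cusp form of weight $4$, and so $u_2=0$. This contradicts
$\sum_{j\in J}d_j^2\dim U_j>0$.
\eop

\begin{thm}\label{main}
The real simple roots of $\g$ are exactly those real roots $\al$, as listed in
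Theorem~\ref{mult}, for which $(\rho,\al)=-\al^2/2$. The imaginary simple roots are
the vectors $2k\rho$, $k=1,2,\ldots$, and each has multiplicity $12$.
\end{thm}

\Pf
By Proposition~\ref{weyl} the coroot $\al^\vee=2\al/\al^2$ of a real simple root
satisfies $(\rho,\al^\vee)=-1$. The coroot of any real root is, up to sign, a sum of
such coroots. So it has inner product $-1$ with $\rho$ only if the root is simple.

An imaginary simple root $\al$ lies in the cone ${\cal C}$, and so does $\rho$.
Hence $0\le-\al^2/2=(\rho,\al)\le0$, and $\al$ is proportional to $\rho$. As $2\rho$
is primitive in $L'$, we get $\al=2k\rho$ with $k$ a positive integer.

Conversely, write $2k\rho$ as a sum of simple roots. Taking the inner product with
$\rho$ shows that no real one occurs. The generators belonging to the imaginary
simple roots commute, since these roots are pairwise orthogonal. So the $e_j$ with
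$\al_j=2k\rho$ form a basis of $\g(2k\rho)$. Their number is $[f_{2k\rho_0}](0)$,
which is $12$ by Lemma~\ref{leading}\,(ii) because $\rho_0\in N'$.
\eop

We may now replace $\tilde\rho$ by $\rho$ in~(\ref{denominator}).

\begin{cor}
The Lie algebra $\g$ has the denominator identity
$$e^\rho\prod_{\al>0}(1-e^\al)^{[f_\al](-\al^2/2)}
=\sum_{w\in W}\det(w)\,w\Bigl(e^\rho\prod_{k>0}(1-e^{2k\rho})^{12}\Bigr).$$
\end{cor}

Two comments on the method conclude the note.

\begin{rem}\rm
For an imaginary simple root the inequality $d_j\le0$ is automatic. If the real
simple roots were known beforehand, the form $u_1$ alone would therefore finish
the proof. For a real simple root the sign of $d_j$ is not evident, and $u_1$ could
vanish by cancellation. The second application of $H$ rules this out, which is why
no separate study of the reflection group is needed.
\end{rem}

\begin{rem}\rm
The anomaly in Lemma~\ref{heat} disappears for $\Phi_m$ because the weight
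$c(0,0)/2$ is half the number of variables $z_j$. The same happens for the Leech
lattice VOA, where $R$ is empty, $\rho=(0,0,1)$ and $\Phi_0=\eta^{24}$. With $24$
variables, weight $12$ and index $t=m$, the proof of Proposition~\ref{weyl} then
gives the simple roots of the fake monster Lie algebra~\cite{B90}. Conway's
theorem~\cite{C} comes out as a consequence.
\end{rem}


\small
\begin{thebibliography}{SWW26}

\bibitem[AD]{AD} T.~Abe, C.~Dong, {\em Classification of irreducible modules for the
vertex operator algebra $V_L^+$: general case}, J.~Algebra {\bf 273} (2004), 657--685.

\bibitem[ADL]{ADL} T.~Abe, C.~Dong, H.~Li, {\em Fusion rules for the vertex operator
algebras $M(1)^+$ and $V_L^+$}, Comm.\ Math.\ Phys.\ {\bf 253} (2005), 171--219.

\bibitem[B88]{B88} R.~E.~Borcherds, {\em Generalized Kac-Moody algebras},
J.~Algebra {\bf 115} (1988), 501--512.

\bibitem[B90]{B90} R.~E.~Borcherds, {\em The monster Lie algebra},
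Adv.\ Math.\ {\bf 83} (1990), 30--47.

\bibitem[B92]{B92} R.~E.~Borcherds, {\em Monstrous moonshine and monstrous Lie
superalgebras}, Invent.\ Math.\ {\bf 109} (1992), 405--444.

\bibitem[B95a]{B95a} R.~E.~Borcherds, {\em A characterization of generalized
Kac-Moody algebras}, J.~Algebra {\bf 174} (1995), 1073--1079.

\bibitem[B95b]{B95b} R.~E.~Borcherds, {\em Automorphic forms on $O_{s+2,2}(\R)$ and
infinite products}, Invent.\ Math.\ {\bf 120} (1995), 161--213.

\bibitem[B98]{B98} R.~E.~Borcherds, {\em Automorphic forms with singularities on
Grassmannians}, Invent.\ Math.\ {\bf 132} (1998), 491--562.

\bibitem[C]{C} J.~H.~Conway, {\em The automorphism group of the $26$-dimensional even
unimodular Lorentzian lattice}, J.~Algebra {\bf 80} (1983), 159--163.

\bibitem[CS]{CS} J.~H.~Conway, N.~J.~A.~Sloane, {\em Sphere packings, lattices and
groups}, 3rd ed., Springer, 1999.

\bibitem[DGM]{DGM} L.~Dolan, P.~Goddard, P.~Montague, {\em Conformal field theories,
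representations and lattice constructions}, Comm.\ Math.\ Phys.\ {\bf 179} (1996),
61--120.

\bibitem[DL]{DL} C.~Dong, J.~Lepowsky, {\em Generalized vertex algebras and relative
vertex operators}, Birkh\"auser, 1993.

\bibitem[DSW]{DSW} T.~Driscoll-Spittler, N.~R.~Scheithauer, J.~Wilhelm,
{\em Reflective modular varieties and their cusps}, arXiv:2312.02768.

\bibitem[EZ]{EZ} M.~Eichler, D.~Zagier, {\em The theory of Jacobi forms},
Birkh\"auser, 1985.

\bibitem[FGZ]{FGZ} I.~B.~Frenkel, H.~Garland, G.~J.~Zuckerman, {\em Semi-infinite
cohomology and string theory}, Proc.\ Nat.\ Acad.\ Sci.\ USA {\bf 83} (1986),
8442--8446.

\bibitem[FLM]{FLM} I.~B.~Frenkel, J.~Lepowsky, A.~Meurman, {\em Vertex operator
algebras and the Monster}, Academic Press, 1988.

\bibitem[GN]{GN} V.~A.~Gritsenko, V.~V.~Nikulin, {\em Automorphic forms and Lorentzian
Kac-Moody algebras II}, Internat.\ J.\ Math.\ {\bf 9} (1998), 201--275.

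\bibitem[HS03]{HS03} G.~H\"ohn, N.~R.~Scheithauer, {\em A natural construction of
Borcherds' fake baby monster Lie algebra}, Amer.\ J.\ Math.\ {\bf 125} (2003),
655--667.

\bibitem[HS14]{HS14} G.~H\"ohn, N.~R.~Scheithauer, {\em A generalized Kac-Moody algebra
of rank~$14$}, J.~Algebra {\bf 404} (2014), 222--239; arXiv:1009.5153.

\bibitem[J]{J} E.~Jurisich, {\em Generalized Kac-Moody Lie algebras, free Lie algebras
and the structure of the Monster Lie algebra}, J.~Pure Appl.\ Algebra {\bf 126}
(1998), 233--266.

\bibitem[K]{K} V.~G.~Kac, {\em Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[L]{L} H.~Li, {\em Symmetric invariant bilinear forms on vertex operator
algebras}, J.~Pure Appl.\ Algebra {\bf 96} (1994), 279--297.

\bibitem[M]{M} S.~M\"oller, {\em Natural construction of ten Borcherds-Kac-Moody
algebras associated with elements in $M_{23}$}, Comm.\ Math.\ Phys.\ {\bf 383} (2021),
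35--70; arXiv:1905.09629.

\bibitem[S]{S} A.~N.~Schellekens, {\em Meromorphic $c=24$ conformal field theories},
Comm.\ Math.\ Phys.\ {\bf 153} (1993), 159--185.

\bibitem[SWW23]{SWW23} K.~Sun, H.~Wang, B.~Williams, {\em Hyperbolization of affine Lie
algebras}, arXiv:2312.03234.

\bibitem[SWW26]{SWW26} K.~Sun, H.~Wang, B.~Williams, {\em Singular automorphic products
and BKM algebras}, arXiv:2609.15658.

\bibitem[WW]{WW} H.~Wang, B.~Williams, {\em On the non-existence of singular Borcherds
products}, preprint, 2023.

\end{thebibliography}

\end{document}
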